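\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{note}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{In-Degree and PageRank:\\ Can their tails be proportional without a power law?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In branching models of the Web, a regularly varying in-degree is known to give PageRank a tail proportional to its own. We prove that the power law is also necessary. We work with the limiting PageRank of the directed configuration model and assume no regularity of either tail. For independent in- and out-degrees, proportionality at one damping factor forces regular variation, under a non-arithmeticity condition that cannot be weakened. For arbitrarily dependent degrees, proportionality at all damping factors does so. If the in-degree has a finite moment of order above one, any interval of damping factors suffices, and we identify exactly the degree distributions for which the tails are proportional. We also show that a power law of index above one for PageRank at two damping factors implies a power law for the in-degree, whereas one damping factor is not enough.
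\end{abstract}

\section{Introduction}

The {\em PageRank} of Brin and Page~\cite{BP} scores the pages of a directed graph by the solution of
\begin{equation}\label{pr}
PR(i)=c\sum_{j\to i}\frac{PR(j)}{d_j}+(1-c),
\end{equation}
where $d_j$ is the out-degree of page $j$ and $c\in(0,1)$ is the damping factor. On Web data, the tails of PageRank and in-degree appear as parallel lines in a log-log plot, over a wide range of $c$~\cite{PRU,BC}.

Litvak, Scheinhardt and Volkovich~\cite{LSV} explained this by replacing \eqref{pr} with a stochastic equation in which all out-degrees equal $d$. They proved that the in-degree $N$, taken to be mixed Poisson, is regularly varying with non-integer index $\alpha>1$ if and only if the PageRank $R$ is, and that then
\begin{equation}\label{lsv}
\lim_{x\to\infty}\frac{\PP(R>x)}{\PP(N>x)}=\frac{c^\alpha}{d^\alpha-c^\alpha d}.
\end{equation}

The passage from $N$ to $R$ has since been extended to random out-degrees and personalization~\cite{VL,JO}, and to dependent coefficients~\cite{O12,AF}. Chen, Litvak and Olvera-Cravioto~\cite{CLO} derived the equation from the directed configuration model. The closest work to ours is by Olvera-Cravioto~\cite{O21}. She allows the two degrees of a page to be dependent, and finds the tail of $R$ when $N$ is intermediate regularly varying and a size-biased ratio of the degrees is regularly varying. For finite configuration models see~\cite{CCPQ}. The two exponents differ under directed preferential attachment~\cite{BO}, and undirected graphs are treated in~\cite{HHL,BHHL}.

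In these results a regular degree tail is a hypothesis. The known converses, namely the one in~\cite{LSV} and those for homogeneous branching equations~\cite{BD,LL}, assume instead that the solution is regularly varying. Our goal is to assume neither. We say that the tails are {\em proportional} if the limit in \eqref{lsv} exists in $(0,\infty)$, and we ask which degree distributions have this property. We obtain three answers, which to our knowledge are new.

First, for independent degrees, proportionality at a single damping factor is equivalent to regular variation of $N$, outside an arithmetic case (Theorem~\ref{t:ind}). Only finite means are required. The model of~\cite{LSV} is arithmetic, and there two suitable damping factors are needed. Second, for dependent degrees with $\E N^{1+\eps}<\infty$, proportionality on an interval of damping factors holds exactly when $N$ is regularly varying and one explicit ratio converges (Theorem~\ref{t:dep}). If the interval is $(0,1)$, these conditions are necessary without the moment assumption. Third, the converse of~\cite{LSV} fails for dependent degrees, but becomes true again if PageRank is regularly varying with index $\alpha>1$ at any two damping factors (Theorem~\ref{t:two}). The formulas for the constants agree with those in~\cite{VL,JO,O21}. We derive them again because we need them in a wider setting.

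Results that deduce regular variation from the convergence of a ratio are called Mercerian. The classical one, for linear convolutions, is due to Drasin and Shea, see~\cite[Chapter~5]{BGT}. From that theory we borrow the use of record points (P\'olya peaks). The combination of limit functions with a Choquet--Deny equation was applied to branching equations in~\cite{ABM}. The extra work here is to rule out light and irregular tails, for which the stochastic equation has no linear approximation, and to handle the second unknown tail that dependence brings in. The paper ends with counterexamples, two of which use log-periodic perturbations as in~\cite{JMRS}.

\section{Preliminaries}

Unless stated otherwise, $\sim$, $O$ and $o$ refer to $x\to\infty$. The letter $B$ denotes finite constants that may change from line to line.

We write $V\in\RV_{-\alpha}$ if $V>0$ and $V(tx)/V(x)\to t^{-\alpha}$ for all $t>0$. A random variable is {\em regularly varying with index} $\alpha$ if its tail is in $\RV_{-\alpha}$. A finite mean forces $\alpha\ge1$. We use two standard facts~\cite[Sections~1.5 and~1.7]{BGT}. For nonincreasing $V\in\RV_{-\alpha}$ and $\eps>0$, {\em Potter's bound} says that $V(tx)\le Bt^{-\alpha+\eps}V(x)$ for $t,x\ge1$. The {\em monotone density theorem} says that if $U$ is nonincreasing and $\int_x^\infty U\in\RV_{1-\alpha}$ with $\alpha>1$, then $xU(x)\sim(\alpha-1)\int_x^\infty U$.

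A positive nonincreasing function $V$ has {\em dominated variation} if $V(x)=O(V(2x))$. Then $V(sx)\le Bs^{-\gamma}V(x)$ for some $\gamma$ and all $1\le sx\le x$. Put
\[
I_\beta U(x)=\int_0^1\beta s^{\beta-1}U(sx)\,ds .
\]
If $U=O(V)$ and $xU(x)$ is bounded on $(0,\infty)$, then splitting the integral at $s=1/x$ gives
\begin{equation}\label{Ib}
I_\beta U=O(V)\qquad\text{for }\beta>\max(1,\gamma).
\end{equation}

Let $V$ have dominated variation and let $U=O(V)$ be nonnegative and nonincreasing. By Helly's theorem, every sequence $x_n\to\infty$ has a subsequence along which $U(tx_n)/V(x_n)$ converges for all $t>0$. We call the limit a {\em limit function} of $U$. For $U=V$ it is positive and equals $1$ at $t=1$.

\begin{note}\label{r:lim}
A monotone function that agrees almost everywhere with a continuous function on $(0,\infty)$ agrees with it everywhere. Hence, if each limit function of $U$ is almost everywhere of the form $at^{-\alpha}$, with a common $\alpha$ and some $a>0$, then $U\in\RV_{-\alpha}$.
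\end{note}

To identify limit functions we need two results on functional equations. The first is the Lau--Rao form of the Choquet--Deny theorem~\cite{LR}, applied on every half-line.

\begin{theorem}\label{t:LR}
Let $\nu$ be a nonzero finite measure on $(0,\infty)$. Let $w>0$ be locally integrable on $\mathbb R$ and satisfy $w(v)=\int w(v+y)\,\nu(dy)$ almost everywhere. Then $\int e^{-\alpha y}\nu(dy)=1$ has a unique real root $\alpha$, and $e^{\alpha v}w(v)$ is invariant, up to null sets, under translation by each point of the support of $\nu$.
\end{theorem}

The second uses elimination by differentiation, a method that goes back to Abel. An {\em exponential polynomial} is a finite sum $\sum_jP_j(v)e^{-\theta_jv}$ with polynomials $P_j$ and complex $\theta_j$.

\begin{lemma}\label{l:abel}
Let $w_0,\dots,w_n$ be continuous on $\mathbb R$. Let $a_i,b_i$ be smooth on an open interval $J$, with $a_0\neq0$ and $b_0'\ne b_i'$ everywhere for $i\ge1$. If
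\[
\sum_{i=0}^na_i(c)\,w_i(v+b_i(c))=0\qquad(v\in\mathbb R,\ c\in J),
\]
then $w_0$ is an exponential polynomial.
\end{lemma}

\begin{proof}
Assume first that the $w_i$ are smooth. We allow each $a_i$ to be a polynomial in $\partial=\partial/\partial v$ with coefficients smooth in $c$, where the leading coefficient of $a_0$ has no zeros. Let $n\ge1$. If $a_n\equiv0$, drop the last term. Otherwise shrink $J$ so that the leading coefficient of $a_n$ has no zeros, and apply the operator $a_n(\partial/\partial c-b_n'\partial)-a_n'$, where primes denote derivatives in $c$. This replaces $a_i$ by
\[
a_na_i(b_i'-b_n')\partial+a_na_i'-a_n'a_i .
\]
The last term disappears, and the leading coefficient of the new $a_0$ again has no zeros. After $n$ steps we fix $c$ and obtain a nontrivial linear differential equation with constant coefficients for $w_0$.

This equation depends only on the $a_i$ and $b_i$. In the general case it therefore holds for all mollifications of $w_0$. Its solutions form a finite-dimensional space of exponential polynomials, which must then contain $w_0$.
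\end{proof}

Finally, a sum of independent terms is large either because there are many terms or because one term is large. We need this familiar principle in a form that assumes only a finite mean.

\begin{lemma}\label{l:sum}
Let $S_n$ be the sum of $n$ independent copies of $X\ge0$, with $\E X=m\in(0,\infty)$. Fix $b\in[0,1]$, $\eps\in(0,1/2)$ and $\beta>1$, and put $\delta=\eps/(2\beta+2)$. There is a function $\eta(y)\downarrow0$ such that, for all large $y$ and all $n\ge0$,
\begin{align*}
\PP(b+S_n>y)&\ge(1-\eta(y))\big[\1_{\{nm>(1+\eps)y\}}+\1_{\{nm\le y\}}\,n\PP(X>y)\big],\\
\PP(b+S_n>y)&\le\1_{\{nm>(1-\eps)y\}}+\eta(y)\min\{1,(n/y)^\beta\}\\
&\quad+\1_{\{nm\le y\}}\,n\big[\PP(X>(1-\eps)y)+\eta(y)\PP(X>\delta y)\big].
\end{align*}
\end{lemma}

\begin{proof}
Since the mean is finite, $n\PP(X>\delta y)\to0$ uniformly in $n\le y/m$. The lower bound follows from the law of large numbers if $nm>(1+\eps)y$. If $nm\le y$, some term exceeds $y$ with probability at least $n\PP(X>y)(1-n\PP(X>y))$.

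For the upper bound let $nm\le(1-\eps)y$ and fix $\sigma\in(0,1)$. For $n>\sigma y$ the probability tends to zero uniformly, by the law of large numbers, while $\min\{1,(n/y)^\beta\}\ge\sigma^\beta$. Now let $n\le\sigma y$. If $b+S_n>y$ and $y\ge 2/\eps$, then one term exceeds $(1-\eps)y$, or two terms exceed $\delta y$, or the terms not exceeding $\delta y$ add up to more than $\eps y/2$. The first two events have probabilities at most $n\PP(X>(1-\eps)y)$ and $(n\PP(X>\delta y))^2$. By Chernoff's bound, a sum of independent $[0,1]$-valued variables with total mean at most $a$ exceeds $t$ with probability at most $(ea/t)^t$. So the third event has probability at most
\[
\Big(\frac{2enm}{\eps y}\Big)^{\beta+1}\le B\sigma(n/y)^\beta .
\]
Here $B$ does not depend on $\sigma$, and $\sigma$ is arbitrary.
\end{proof}

\section{The model}

\subsection{Degree distribution}

Let $N$ and $D$ be the in-degree and the out-degree of a random page. They are nonnegative integers with any joint distribution such that $\E N=\E D=d\in(0,\infty)$ and $N$ is unbounded. The page at the origin of a random link has degrees $(\hat N,\hat D)$, where
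\[
\PP(\hat N=n,\hat D=k)=\frac kd\,\PP(N=n,D=k).
\]
Put $p=\PP(D\ge1)$ and $d_1=\E[N;D\ge1]$. For $k\ge1$ let
\[
\mu_k=\frac kd\,\E[N;D=k],\qquad \mu_k(x)=\frac kd\,\E[N;D=k,\,N\le xk],
\]
so that $\mu_k(x)\uparrow\mu_k$. For complex $\theta$ with $\Re\theta\ge1$ define
\[
M(\theta)=\sum_{k\ge1}\mu_kk^{-\theta},\qquad u_c(\theta)=\frac{c^\theta}{1-c^\theta M(\theta)} .
\]
Both are finite, because $|M(\theta)|\le M(1)=d_1/d\le1$.

\subsection{The stochastic equations}

Let $X=X_c$ be the amount of PageRank carried by a random link. Let $S_n$ be the sum of $n$ independent copies of $X$, independent of the degrees. The counterpart of \eqref{pr} is
\begin{equation}\label{model}
R=1-c+S_N,\qquad X\stackrel d=\frac c{\hat D}\,(1-c+S_{\hat N}).
\end{equation}
We use the standard solution. Take a Galton--Watson tree whose vertices carry independent copies of $(\hat N,\hat D)$, where $\hat N$ is the number of children. Give each vertex the product of the values $1/\hat D$ along its path to the root, both ends included. Let $W_j$ be the sum of these products in generation $j-1$. Then $\E W_j=(p/d)(d_1/d)^{j-1}$, and
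\begin{equation}\label{series}
X_c=(1-c)\sum_{j\ge1}c^jW_j,\qquad m=m_c:=\E X_c=\frac{c(1-c)p}{d-cd_1}\le c .
\end{equation}

By~\cite{O21}, $R=R_c$ is the limit in distribution of the PageRank of a uniformly chosen page in the directed configuration model. Our proofs do not use this fact. For $D\equiv d$ we have $X\stackrel d=cR/d$ and $m=c/d$, and \eqref{model} is the equation of~\cite{LSV}.

\subsection{The tails}

We study four nonincreasing integrable functions:
\begin{align*}
F(x)&=\PP(N>x),& H(x)&=\E[D;\,N>xD],\\
T(x)&=\PP(R>x),& G(x)&=d\,\PP(X>x)=\E[D;\,cR>xD].
\end{align*}
The last identity follows from \eqref{model}. Only $T$ and $G$ depend on $c$, and we write $T_c$, $G_c$ when needed. The tails are {\em proportional at} $c$ if
\[
T_c(x)/F(x)\to K_c\in(0,\infty)\qquad\text{as the real variable }x\to\infty .
\]
We also use the {\em smoothed tails} $\tilde F,\tilde H,\tilde T,\tilde G$, where
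\[
\tilde U(x)=\frac1x\int_x^\infty U(y)\,dy=\int_1^\infty U(xs)\,ds .
\]
The formula for $G$ gives, for $j\ge1$,
\begin{equation}\label{XR}
d\,\E X^j\le c^j\,\E R^j,\qquad \tilde G(x)=\frac1x\,\E[(cR-xD)^+;D\ge1]\le\tilde T(x/c).
\end{equation}

\section{Analysis}

We first show that, under dominated variation, the limit functions of the four tails satisfy linear equations. Next we deduce dominated variation from proportionality. The main theorems then follow by solving the linear equations.

\subsection{Relations between the tails}

\begin{lemma}\label{l:ineq}
For fixed $c$, and for $\eps,\beta,\delta$ as in Lemma~\ref{l:sum},
\begin{align}
T(x)&\ge(1-o(1))\big[F((1+\eps)x/m)+G(x)\big],\label{a}\\
T(x)&\le F((1-\eps)x/m)+G((1-\eps)x)+o\big(G(\delta x)+I_\beta F(x)\big),\label{b}\\
G(cmx)&\ge(1-o(1))\Big[H((1+\eps)x)+\sum_k\mu_k(x)G(mxk)\Big],\label{c}\\
G(cmx)&\le H((1-\eps)x)+\sum_k\mu_k(x)G((1-\eps)mxk)\notag\\
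&\qquad+o\Big(\sum_k\mu_k(x)G(\delta mxk)+I_\beta H(x)\Big).\label{d}
\end{align}
The smoothed tails satisfy the same inequalities, with $\mu_k$ in place of $\mu_k(x)$ in \eqref{d}.
\end{lemma}

\begin{proof}
Condition on $(N,D)$ and use Lemma~\ref{l:sum} with $b=1-c$ and $n=N$. For \eqref{a} and \eqref{b} take $y=x$, and note that $\E[N;Nm\le x]\to d$ and $\E\min\{1,(N/x)^\beta\}=I_\beta F(x)$. For \eqref{c} and \eqref{d} take $y=mxD$ on $\{D\ge1\}$ and multiply by $D$ before averaging. Here $\E[D\min\{1,(N/(xD))^\beta\};D\ge1]=I_\beta H(x)$. For the last claim, replace $x$ by $xs$ and integrate over $s\ge1$, using $\mu_k(x)\le\mu_k(xs)\le\mu_k$.
\end{proof}

To pass to the limit in the sums over $k$ we need
\begin{equation}\label{dom}
\sum_k\mu_k\sup_{x\ge1}\frac{V(xk)}{V(x)}<\infty .
\end{equation}
Since $M(1)\le1$, this holds if $xV(x)$ is nonincreasing. By Potter's bound it also holds for nonincreasing $V\in\RV_{-\alpha}$ if $\alpha>1$, or if $\alpha=1$ and $\E[ND^\eps]<\infty$ for some $\eps>0$. For a function $w$ we write $w^*(t)=\sum_k\mu_kw(tk)$.

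\begin{lemma}\label{l:lim}
Let $V$ have dominated variation and let $T=O(V)$. Then $F,H,G=O(V)$. Let $f,h,r,g$ be limit functions of $F,H,T,G$ along a common sequence. For all but countably many $t$,
\begin{equation}\label{root}
r(t)=f(t/m)+g(t),
\end{equation}
and, if \eqref{dom} holds,
\begin{gather}
g(cmt)=h(t)+g^*(mt),\label{edge}\\
r(cmt)-r^*(mt)=f(ct)-f^*(t)+h(t).\label{both}
\end{gather}
The lemma also holds for the smoothed tails.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{a} and \eqref{c}. For large $\beta$, the error term in \eqref{b} is $o(V)$ by \eqref{Ib}. Hence
\[
f((1+\eps)t/m)+g(t)\le r(t)\le f((1-\eps)t/m)+g((1-\eps)t).
\]
Under \eqref{dom} the error term in \eqref{d} is $o(V)$ as well, and dominated convergence gives
\[
h((1+\eps)t)+g^*(mt)\le g(cmt)\le h((1-\eps)t)+g^*((1-\eps)mt).
\]
The functions $f,g,h,g^*$ are finite and monotone, so they have countably many jumps. Letting $\eps\to0$ gives \eqref{root} and \eqref{edge}. Eliminating $g$ gives \eqref{both}.
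\end{proof}

The next lemma leads from the degrees to PageRank.

\begin{lemma}\label{l:forward}
Let $V\in\RV_{-\alpha}$, $\alpha\ge1$, be nonincreasing and satisfy \eqref{dom}. If $F+H=O(V)$, then $T_c=O(V)$ for every $c$. Moreover, suppose that along some sequence $f(t)=\Re\sum_ja_jt^{-\theta_j}$ and $h(t)=\Re\sum_jb_jt^{-\theta_j}$, with finite sums and $\Re\theta_j=\alpha$. Then
\begin{equation}\label{forward}
r(t)=\Re\sum_jm^{\theta_j}\big(a_j+u_c(\theta_j)b_j\big)t^{-\theta_j}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\eps$ with $\rho=c/(1-\eps)<1$. For $\sigma>0$ put $V_\sigma(x)=V(x)+\sigma/x$ and $Q_\sigma=\sup_{x>0}G(x)/V_\sigma(x)$. By Markov's inequality, $Q_\sigma<\infty$. Since $M(\alpha)\le M(1)\le1$, condition \eqref{dom} gives, uniformly in $\sigma$,
\[
\sum_k\mu_kV_\sigma(xk/\rho)\le(\rho+o(1))V_\sigma(x),\qquad \sum_k\mu_kV_\sigma(\delta xk/c)=O(V_\sigma(x)).
\]
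By \eqref{d} and \eqref{Ib} there are $B$ and $x_0$, independent of $\sigma$, with
\[
G(x)\le BV(x)+\tfrac12(1+\rho)Q_\sigma V_\sigma(x)\qquad(x\ge x_0).
\]
For $x\le x_0$ we have $G(x)/V_\sigma(x)\le d/V(x_0)$. Thus $Q_\sigma\le\max\{d/V(x_0),2B/(1-\rho)\}$. Letting $\sigma\to0$ gives $G=O(V)$, and then $T=O(V)$ by \eqref{b}.

In particular, $t^\alpha g(t)$ is bounded. The function $\Re\sum_jm^{\theta_j}u_c(\theta_j)b_jt^{-\theta_j}$ solves \eqref{edge}, so its difference $w$ from $g$ satisfies $w(t)=w^*(t/c)$ almost everywhere. The essential supremum of $t^\alpha|w(t)|$ is therefore at most $c^\alpha M(\alpha)<1$ times itself, and so it is zero. Now use \eqref{root} and Remark~\ref{r:lim}.
\end{proof}

\subsection{Proportional tails are heavy}

Let $\xi_c\le\infty$ be the essential supremum of $X_c$.

\begin{note}\label{r:xi}
There is at most one $c$ with $\xi_c=1$. Indeed, \eqref{model} then gives $1/c=\sup(1-c+n)/k$, where $(n,k)$ runs over the support of $(\hat N,\hat D)$. The right side is $1$-Lipschitz in $c$, while the left side has derivative below $-1$.
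\end{note}

\begin{lemma}\label{l:heavy}
If the tails are proportional at some $c$ with $\xi_c\ne1$, then $N$ has an infinite moment.
\end{lemma}

\begin{proof}
Suppose that all moments of $N$ are finite. Both $T/F$ and $F/T$ are bounded on $[0,\infty)$. Hence $\E R^n\le B\,\E N^n$ for all $n$, and the $L^n$-norms satisfy
\begin{equation}\label{norms}
\|R\|_n\sim\|N\|_n\to\infty\qquad(n\to\infty).
\end{equation}
Also, $\lambda=\sup\{s:\E e^{sN}<\infty\}$ is unchanged if $N$ is replaced by $R$. Put $\phi(w)=\E e^{wX}$, so that
\begin{equation}\label{mgf}
\E e^{wR}=e^{w(1-c)}\,\E\,\phi(w)^N .
\end{equation}
We reach a contradiction for each value of $\lambda$.

\smallskip\noindent{\em Case $\lambda=0$.} Put $a_j=\E N^j/j!$. The sequence $a_j^{1/(j-1)}$, $j\ge2$, is unbounded. Let $n\to\infty$ through its record indices, and put $\rho=a_n^{1/(n-1)}$. Then $\rho\to\infty$ and $a_j\le\rho^{j-1}$ for $2\le j\le n$. Fix $\tau\in(1,1/c)$, and put $s=\tau/\rho$ and $z=\sum_{j=1}^ns^j\E X^j/j!$. By \eqref{XR} and dominated convergence,
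\[
\rho z\le m\tau+B\sum_{j=2}^n(c\tau)^j\frac{a_j}{\rho^{j-1}}\longrightarrow m\tau<1 .
\]
Expand $S_N^n$ by the multinomial theorem, and group the terms by the number $k$ of distinct summands that occur. This gives
\[
\frac{s^n}{n!}\,\E S_N^n\le\sum_{k=1}^n\E\binom Nk z^k\le\sum_{k=1}^na_kz^k\le\frac{\max(d,1)}\rho\sum_{k\ge1}(\rho z)^k\le\frac B\rho .
\]
So $\E S_N^n\le B\tau^{-n}\E N^n$. As $R\le1+S_N$, this contradicts \eqref{norms}.

\smallskip\noindent{\em Case $\lambda=\infty$.} If $\xi_c<1$, then $R\le1+\xi_cN$ contradicts \eqref{norms}. Otherwise take $\xi\in(1,\xi_c)$. For large $s$ we have $\phi(s)\ge e^{\xi s}$, so \eqref{mgf} and Jensen's inequality give $\E e^{sR}\ge(\E e^{sN})^\xi$. This is impossible, since $\E e^{sR}\le B\,\E e^{sN}$ and $\E e^{sN}\to\infty$.

\smallskip\noindent{\em Case $0<\lambda<\infty$.} Here we use that $N$ is an integer. By \eqref{XR}, $\phi$ is analytic for $\Re w<\lambda/c$. By \eqref{mgf}, $\phi(s)\le e^\lambda$ for real $s<\lambda$, and so $\phi(\lambda)\le e^\lambda$.

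We claim that $|\phi(\lambda\pm2\pi i)|<e^\lambda$. Otherwise $|\phi(\lambda+2\pi i)|=\phi(\lambda)=e^\lambda$. Then $X$ is concentrated on a translate of $\mathbb Z$, and it is not constant because $m<1$. Let $\Delta\ge1$ be the least distance between two of its atoms. We have $\PP(\hat N\ge1)>0$, since otherwise $0<X<1$. Changing one summand in \eqref{model} now produces two atoms at distance $c\Delta/k<\Delta$, for some $k\ge1$. This proves the claim. By \eqref{mgf}, the function $\Psi(s)=\E[e^{sR}\cos2\pi R]$ therefore extends analytically to a neighbourhood of $\lambda$.

On the other hand, $F$ is constant on each interval $[n,n+1)$. Proportionality thus gives $\PP(n<R<n+1)=o(T(n))$ and $T(\lfloor x\rfloor)\sim T(x)$. Fix $s_0\in(0,\lambda)$ and put $U_0(x)=\E[e^{s_0R};R>x]$. Then
\[
\sum_{n\ge\lfloor x\rfloor}e^{s_0n}T(n)\le e^{s_0x}T(\lfloor x\rfloor)+\E\sum_{x<n<R}e^{s_0n}=O(U_0(x)),
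\]
and hence $\E[e^{s_0R};R>x,\,R\notin\mathbb Z]=o(U_0(x))$. It follows that
\[
U(x):=\E[e^{s_0R}\cos2\pi R;\,R>x]\sim U_0(x).
\]
So $U$ is eventually positive, and
\[
\int_0^\infty e^{sx}U(x)\,dx=\frac{\Psi(s_0+s)-\Psi(s_0)}s
\]
has abscissa of convergence $\lambda-s_0$. By Landau's theorem~\cite[Chapter~II, \S5]{W}, the Laplace transform of an eventually positive function is singular at its abscissa of convergence. This contradicts the analyticity of $\Psi$ at $\lambda$.
\end{proof}

An infinite moment makes the tail heavy only along some sequence of points. The next lemma propagates this to all large $x$.

\begin{lemma}\label{l:dv}
Let the tails be proportional at $c$, and let $N$ have an infinite moment. Then $\tilde F$ has dominated variation. If $G(x)=O(F(\lambda_0x))$ for some $\lambda_0>1$, then so does $F$.
\end{lemma}

\begin{proof}
We begin with the second statement. Choose $\eps$ so that $\lambda=(1-\eps)\min(\lambda_0,1/m)>1$. By \eqref{b} there is $b>0$ such that, for every fixed $\beta>1$ and some $\delta=\delta(\beta)\in(0,1)$,
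\[
F(\lambda x)\ge bF(x)-o\big(F(\delta x)+I_{\beta+1}F(x)\big).
\]
Take $\beta$ so large that $b\lambda^\beta\ge2$ and $Z(x)=x^\beta F(x)$ is unbounded. Put $A(x)=\sup_{y\le x}Z(y)$. Both $F(\delta x)$ and $I_{\beta+1}F(x)$ are $O(x^{-\beta}A(x))$, so
\[
Z(\lambda x)\ge2Z(x)-o(A(x)).
\]
Call $x$ {\em good} if $A(x)\le\lambda^\beta Z(x)$. Arbitrarily large good points exist, because $Z$ is unbounded. If $x$ is good and large, then $Z(\lambda x)\ge Z(x)$. Since $F$ is nonincreasing, we also get
\[
A(\lambda x)\le\max\{A(x),\lambda^\beta Z(x)\}\le\lambda^\beta Z(\lambda x),
\]
so $\lambda x$ is good. By induction, $F(\lambda^{n+1}x)\ge\lambda^{-\beta}F(\lambda^nx)$ for all $n\ge0$. This gives dominated variation.

The same argument applies to the smoothed tails. For them $\tilde T\sim K_c\tilde F$, and the extra hypothesis holds with $\lambda_0=1/c$ by \eqref{XR}.
\end{proof}

\subsection{Independent degrees}

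If $N$ and $D$ are independent, then $\mu_k=k\PP(D=k)$, $\sum_k\mu_k=d$, and
\begin{equation}\label{ind}
H(x)=F^*(x),\qquad G(x)=T^*(x/c).
\end{equation}
Also $d_1=dp$, so $m_c$ depends only on $c$ and the law of $D$. Call a nonempty set $\mathcal C\subset(0,1)$ {\em arithmetic} if the numbers
\[
\log m_c\quad\text{and}\quad\log(c/k),\qquad c\in\mathcal C,\quad \mu_k>0,
\]
are all integer multiples of one real number. For example, if $D$ takes each of the values $1,2,3$, then no set is arithmetic, not even a single point. If $D\equiv d$, then $\{c_1,c_2\}$ is arithmetic exactly when $\log(c_1/d)/\log(c_2/d)$ is rational.

\begin{theorem}\label{t:ind}
Let $N$ and $D$ be independent and let $\mathcal C$ be non-arithmetic. The following are equivalent:
\begin{itemize}
\item[(i)] $N$ is regularly varying;
\item[(ii)] $R_c$ is regularly varying for some $c\in(0,1)$;
\item[(iii)] the tails are proportional at every $c\in\mathcal C$.
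\end{itemize}
In that case the tails are proportional at every $c\in(0,1)$, and with $\alpha\ge1$ the index of $N$,
\begin{equation}\label{Kind}
K_c=\frac{m_c^\alpha}{1-c^\alpha M(\alpha)} .
\end{equation}
\end{theorem}

\begin{proof}
$(i)\to(ii),(iii)$. Take $V=F$. Condition \eqref{dom} holds since $\sum_k\mu_k<\infty$, and $H\sim M(\alpha)F$ by \eqref{ind}. Lemma~\ref{l:forward} gives $T/F\to m^\alpha(1+u_c(\alpha)M(\alpha))$, which is \eqref{Kind}.

$(ii)\to(i)$. Take $V=T\in\RV_{-\alpha}$. By \eqref{ind} and \eqref{root}, every limit function of $F$ satisfies $f(t/m)=(1-c^\alpha M(\alpha))t^{-\alpha}$ almost everywhere. Apply Remark~\ref{r:lim}.

$(iii)\to(i)$. Let $c\in\mathcal C$. By \eqref{ind}, $\xi_c=\infty$ and $G(x)\le d\,T(x/c)$. Lemmas~\ref{l:heavy} and~\ref{l:dv} show that $F$ has dominated variation. Take $V=F$. By \eqref{root} and \eqref{ind}, every limit function of $F$ satisfies
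\[
f(t)=K_c^{-1}f(t/m_c)+\sum_k\mu_kf(tk/c)
\]
almost everywhere. Apply Theorem~\ref{t:LR} to $w(v)=f(e^v)$ and to the measure with mass $K_c^{-1}$ at $-\log m_c$ and masses $\mu_k$ at $\log(k/c)$. We obtain $\alpha_c$, independent of $f$, such that $e^{\alpha_cv}w(v)$ has all these points as periods. Since $w$ is positive and monotone, $\alpha_c=-\lim_{v\to\infty}v^{-1}\log w(v)$. So $\alpha_c=\alpha$ is the same for all $c\in\mathcal C$.

The periods, up to null sets, of a locally integrable function form a closed group. As $\mathcal C$ is non-arithmetic, this group is $\mathbb R$. Thus $e^{\alpha v}w(v)$ is constant almost everywhere, and Remark~\ref{r:lim} applies.
\end{proof}

For $D\equiv d$, formula \eqref{Kind} is \eqref{lsv}. Its right side is strictly decreasing in $\alpha$. So the distance between the two log-log plots determines their common slope.

\subsection{Dependent degrees}

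Without independence, $H$ is no longer determined by $F$, and \eqref{both} contains two unknown functions. We separate them by varying $c$.

\begin{theorem}\label{t:dep}
For an arbitrary joint distribution of $N$ and $D$, consider the statements
\begin{itemize}
\item[(i)] $N$ is regularly varying with some index $\alpha\ge1$, and
\[
\frac{\E[D;\,N>xD]}{\PP(N>x)}\to\kappa\in[0,\infty);
\]
\item[(ii)] the tails are proportional at every $c\in(0,1)$;
\item[(iii)] the tails are proportional at every $c$ in some nonempty open interval.
\end{itemize}
If $\E N^{1+\eps}<\infty$ for some $\eps>0$, the three statements are equivalent. Without this assumption, (ii) still implies (i), and (i) implies (ii) provided that $\E[ND^\eps]<\infty$ for some $\eps>0$. Whenever (ii) holds,
\begin{equation}\label{Kdep}
K_c=m_c^\alpha\big(1+\kappa u_c(\alpha)\big).
\end{equation}
\end{theorem}

\begin{proof}
$(i)\to(ii)$. Either moment assumption gives \eqref{dom} for $V=F$, and Lemma~\ref{l:forward} yields \eqref{Kdep}. The implication $(ii)\to(iii)$ is trivial.

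For the converse implications, assume (iii) on an interval $J$, with no moment assumption.

\smallskip\noindent{\em Step 1: limit functions are exponential polynomials.} By Remark~\ref{r:xi} and Lemmas~\ref{l:heavy} and~\ref{l:dv}, $V=\tilde F$ has dominated variation. It satisfies \eqref{dom} because $xV(x)$ is nonincreasing. Let $f,h$ be limit functions of $\tilde F,\tilde H$ along a common sequence. The functions $tf(t)$ and $th(t)$ are convex and nonincreasing. Hence $f,h,f^*$ are continuous and $f^*\le f$. Equation \eqref{both} with $r=K_cf$ reads
\begin{equation}\label{key}
K_c\big[f(cm_ct)-f^*(m_ct)\big]-f(ct)+f^*(t)=h(t)\qquad(t>0,\ c\in J).
\end{equation}
The bracket is at least $(1/c-1)f(m_ct)>0$. Integrating \eqref{key} against a smooth probability density with compact support in $(0,\infty)$, and solving for $K_c$, shows that $K_c$ is smooth in $c$.

Both $m_c$ and $cm_c$ are nonconstant rational functions, so their derivatives have no zeros on some subinterval of $J$. There Lemma~\ref{l:abel} applies with $v=\log t$ and the shifts $\log(cm_c)$, $\log m_c$, $\log c$ and $0$. We conclude that
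\[
f(t)=\sum_jP_j(\log t)\,t^{-\theta_j},
\]
with distinct $\theta_j$ and nonzero polynomials $P_j$. Since $tf(t)$ is bounded as $t\to\infty$, we have $\Re\theta_j\ge1$, and $P_j$ is constant if $\Re\theta_j=1$.

\smallskip\noindent{\em Step 2: only one power occurs.} View the left side of \eqref{key} as an operator acting on $f$. It maps $t^{-\theta}$ to $\Lambda_c(\theta)t^{-\theta}$, where
\[
\Lambda_c(\theta)=(K_cm_c^{-\theta}-1)(c^{-\theta}-M(\theta)).
\]
For $\Re\theta>1$, differentiation in $\theta$ shows that it maps $(\log t)^lt^{-\theta}$ to
\[
\big[\Lambda_c(\theta)(\log t)^l-l\,\Lambda_c'(\theta)(\log t)^{l-1}+\cdots\big]t^{-\theta}.
\]
The right side of \eqref{key} does not depend on $c$. Comparing coefficients, $\Lambda_c(\theta_j)$ equals a constant $\kappa_j$ on $J$. If $\deg P_j\ge1$, then $\Lambda_c'(\theta_j)$ is constant on $J$ too. The first fact says that
\[
K_c=m_c^{\theta_j}\big(1+\kappa_ju_c(\theta_j)\big)\qquad(c\in J).
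\]
The right side is real-analytic in $c\in(0,1)$. As $c\to0$ it equals $m_c^{\theta_j}(1+o(1))$, and $m_c\to0$ continuously. So the function $K_c$ on $J$ determines $\theta_j$, and then $\kappa_j$. Hence only one pair $(\theta_j,\kappa_j)=(\alpha,\kappa)$ occurs, and it is the same for all limit functions. Since $f$ is real, $\alpha$ is real, and \eqref{Kdep} holds on $J$.

If the polynomial were nonconstant, then $\alpha>1$, and
\[
\Lambda_c'(\alpha)=-\Big(\frac1{u_c(\alpha)}+\kappa\Big)\log m_c-\kappa u_c(\alpha)\big(c^{-\alpha}\log c+M'(\alpha)\big)
\]
would be constant on $J$. The right side is analytic on $(0,1)$. As $c\to0$, its first term has exact order $c^{-\alpha}|\log c|$ and its second is $O(|\log c|)$, so it is not constant. Therefore $f(t)=t^{-\alpha}$ and $h(t)=\kappa t^{-\alpha}$. We have shown that
\begin{equation}\label{smooth}
\tilde F\in\RV_{-\alpha},\qquad \tilde H/\tilde F\to\kappa .
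\end{equation}

If $\alpha>1$, the monotone density theorem, applied to $F$ and to $F+H$, gives (i). If $\E N^{1+\eps}<\infty$, then $\tilde F=O(x^{-1-\eps})$, so $\alpha>1$. This proves the equivalence. It remains to prove $(ii)\to(i)$ when $\alpha=1$.

\smallskip\noindent{\em Step 3: the index one.} Assume (ii) and $\alpha=1$. As $c\to0$ we have $m_c\sim cp/d$ and, by \eqref{Kdep}, $K_c\sim m_c$. For $c\le1/2$, the series \eqref{series} and $W_1\le1$ give $X_c\le c+8c^2X_{1/2}$. Together with \eqref{a} at damping factor $1/2$, this yields
\[
G_c(x)\le B_0\,F\big(x/(9c^2)\big)\quad\text{for large }x,\qquad B_0=K_{1/2}+1 .
\]
By Lemma~\ref{l:dv} with $c=1/4$, $F$ has dominated variation. Now take $V=F$, and let $f$ be the right-continuous version of a limit function of $F$. By \eqref{root}, for all $t>0$ and $c\le1/2$,
\[
f(t/m_c)\le K_cf(t)\le f(t/m_c)+B_0f\big(t/(9c^2)\big).
\]
Since $m_c$ takes all small positive values, the first inequality gives $f(st)\le2f(t)/s$ for all large $s$. For fixed $t$ the last term is thus $O(c^2)$. Multiplying by $t/m_c$ and letting $c\to0$, we get $tf(t)=\lim_{s\to\infty}sf(s)$. So $tf(t)$ is constant, and $F\in\RV_{-1}$ by Remark~\ref{r:lim}.

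By \eqref{root}, it follows that $G_c/F\to K_c-m_c=\kappa m_cu_c(1)$. If $\kappa=0$, then \eqref{c} gives $H=o(F)$, as required. If $\kappa>0$, then \eqref{c} gives $H=O(F)$ and
\begin{equation}\label{Phi}
B_1:=\limsup_{x\to\infty}\frac1{F(x)}\sum_k\mu_k(x)F(xk)<\infty .
\end{equation}
Divide \eqref{c} and \eqref{d} by $F(x)$, and let $x\to\infty$ and then $\eps\to0$. We obtain
\[
\kappa u_c(1)\Big(\frac1c-B_1\Big)\le\liminf\frac HF\le\limsup\frac HF\le\frac{\kappa u_c(1)}c .
\]
The constant $B_1$ does not depend on $c$, and $u_c(1)\sim c$ as $c\to0$. Hence $H/F\to\kappa$.
\end{proof}

Our last theorem extends the equivalence of~\cite{LSV} to dependent degrees.

\begin{theorem}\label{t:two}
Let $\alpha>1$. For an arbitrary joint distribution of $N$ and $D$, the following are equivalent:
\begin{itemize}
\item[(i)] $F\in\RV_{-\alpha}$ and $F+H\in\RV_{-\alpha}$;
\item[(ii)] $T_c\in\RV_{-\alpha}$ for every $c\in(0,1)$;
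\item[(iii)] $T_c\in\RV_{-\alpha}$ for two distinct values of $c$.
\end{itemize}
In that case $T_c\sim m_c^\alpha\big(F+u_c(\alpha)H\big)$.
\end{theorem}

\begin{proof}
$(i)\to(ii)$. Take $V=F+H$. The limit functions of $F$ and $H$ have the form $at^{-\alpha}$ and $(1-a)t^{-\alpha}$ with $a\in[0,1]$. Lemma~\ref{l:forward} and Remark~\ref{r:lim} give (ii) and the asymptotic formula. The implication $(ii)\to(iii)$ is trivial.

$(iii)\to(i)$. Let the two values be $c_1<c_2$, and take $V=T_{c_1}$. Lemma~\ref{l:lim} gives $F+H=O(V)$, and then Lemma~\ref{l:forward} gives $T_{c_2}=O(V)$. The limit functions of $T_{c_1}$ and $T_{c_2}$ are multiples of $t^{-\alpha}$. Subtract the two instances of \eqref{both}, taken along a common sequence. The terms $f^*$ and $h$ cancel, which leaves
\[
f(c_1t)-f(c_2t)=Ct^{-\alpha}
\]
for some $C$ and all but countably many $t$. Sum this over the points $t(c_2/c_1)^j$, $j\ge0$. Since $f(t)\le Bt^{-\alpha}$, we get $f(t)=at^{-\alpha}$ for some $a\ge0$. Then \eqref{both} gives $h(t)=bt^{-\alpha}$ for some $b\ge0$, and \eqref{forward} at $c_1$ shows that $a+b>0$.

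On the event $\{N>xD\}$ there are at least $D$ integers $j\ge1$ with $N>jx$. Thus $H(x)\le\sum_{j\ge1}F(jx)$, and Potter's bound for $V$ gives $b\le a\sum_jj^{-\alpha}$. Hence $a>0$, and Remark~\ref{r:lim} gives (i).
\end{proof}

\section{Examples}

The examples below show that the hypotheses of the theorems are needed. They rest on two observations.

First, let $U$ be positive, nonincreasing and integrable near infinity. Then there is a nonnegative integer variable with any prescribed positive mean and with tail equal to $U(n)$ at all large integers $n$. Indeed, use $U(n)$ for $n\ge n_0$, and let the tail be constant on $[0,n_0)$. Since $nU(n)\to0$, for large $n_0$ the constant that gives the required mean lies in $[U(n_0),1]$.

Second, let $\alpha>1$ and $\theta=\alpha+i\omega$ with $\omega>0$. Suppose that, up to errors $o(x^{-\alpha})$,
\[
F(x)=ax^{-\alpha}+\Re(a'x^{-\theta}),\qquad H(x)=bx^{-\alpha}+\Re(b'x^{-\theta}).
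\]
Apply Lemma~\ref{l:forward} along sequences for which $x_n^{-i\omega}$ converges. Up to the same error, this gives
\begin{equation}\label{osc}
T_c(x)=m^\alpha\big(a+u_c(\alpha)b\big)x^{-\alpha}+\Re\big(m^\theta(a'+u_c(\theta)b')x^{-\theta}\big).
\end{equation}
Note that $F$ is not regularly varying if $a'\ne0$.

\subsection{The arithmetic case}

Fix any law of $D$ and any arithmetic set $\mathcal C$. Choose $\omega>0$ with $m_c^{i\omega}=(c/k)^{i\omega}=1$ whenever $c\in\mathcal C$ and $\mu_k>0$. Let $N$ be independent of $D$, with mean $d$ and
\[
F(x)\sim x^{-\alpha}\big(1+\eps\cos(\omega\log x)\big)
\]
for a small $\eps>0$. Here $a=1$, $a'=\eps$, $b=M(\alpha)$ and $b'=\eps M(\theta)$. For $c\in\mathcal C$ we have $m^\theta=m^\alpha$ and $c^\theta M(\theta)=c^\alpha M(\alpha)$. So \eqref{osc} gives $T_c\sim K_cF$, with $K_c$ as in \eqref{Kind}. Thus Theorem~\ref{t:ind} fails for every arithmetic set.

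\subsection{One damping factor with dependent degrees}

Let $D$ be uniform on $\{1,2,3\}$, with $\E[N\mid D=k]=2$ and
\[
\PP(N>x,\,D=k)\sim x^{-\alpha}+\Re(z_kx^{-\theta}),
\]
where $z_1,z_2$ are small complex numbers and $z_3=0$. The quantities $m=c/2$, $M$, $a=3$ and $b=\sum_{k\le3}k^{1-\alpha}$ do not depend on the $z_k$. The pair $a'=z_1+z_2$, $b'=z_1+2^{1-\theta}z_2$ can take any small value. Fix $c$. By \eqref{osc}, three choices are of interest.
\begin{itemize}
\item If $a'\ne0$ and $a'+u_c(\theta)b'=0$, then $R_c$ is regularly varying and $N$ is not. So ``two'' cannot be replaced by ``one'' in Theorem~\ref{t:two}.
\item If $a'\ne0$ and $m^\theta(a'+u_c(\theta)b')/a'=m^\alpha(a+u_c(\alpha)b)/a$, then the tails are proportional at $c$ and $N$ is not regularly varying. So independence cannot be dropped from Theorem~\ref{t:ind}.
\item If $a'=0\ne b'$, then $N$ is regularly varying, but PageRank is not, at any damping factor. So the conditions on $H$ in Theorems~\ref{t:dep} and~\ref{t:two} are not automatic.
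\end{itemize}

\subsection{The index one}

The implication $(i)\to(ii)$ in Theorem~\ref{t:dep} is false without a moment assumption. Put $\ell(v)=v^{-4+2\sin\sqrt v}$. Since $(\log\ell)'\to0$, the function $\ell(\log x)$ is slowly varying. With probability $1/2$, let $D=1$ and let $N$ have mean $1$ and tail asymptotic to $2\ell(\log x)/x$. Otherwise let $N=D=k$ with probability proportional to $k^{-2}(\log k)^{-7}$, $k\ge2$. Then $F(x)\sim H(x)\sim\ell(\log x)/x$, so (i) holds with $\alpha=\kappa=1$.

Take $x=e^v$ with $\sqrt v=2\pi n-\pi/2$, so that $\ell(v)=v^{-6}$. For $6\sqrt v\le\log k\le7\sqrt v$ and large $n$ we have $\sin\sqrt{v+\log k}\ge0.9$, and so $\ell(v+\log k)\ge(2v)^{-2.2}$. For these $k$, $\mu_k(x)$ is a constant times $(\log k)^{-7}$, and the sum of $k^{-1}(\log k)^{-7}$ has order $v^{-3}$. The ratio in \eqref{Phi} is therefore at least a positive constant times $v^{0.8}$. So \eqref{Phi} fails, and hence so does (ii).

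\section{Discussion}

The theorem of~\cite{LSV} and its extensions start from a power law and arrive at parallel tails. We have shown that, in the configuration model limit, the argument can be reversed. For independent degrees the answer is complete: proportionality on a set of damping factors forces a power law if and only if the set is non-arithmetic. For dependent degrees, the out-degrees can hide an oscillation of the in-degree tail at one damping factor, but changing the damping factor reveals it.

Two questions about dependent degrees remain open here. The first concerns the index one. Proportionality on an interval always gives \eqref{smooth}, but for $\alpha=1$ our proof that $F$ itself is regularly varying uses damping factors near zero. The second is whether the interval in Theorem~\ref{t:dep} can be replaced by a suitable finite set.

\end{document}
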